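\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ld}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\renewcommand{\th}{\theta}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Cy}{\mathscr{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Necks of Yang-Mills-Higgs fields via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

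\begin{abstract}
We give a short proof of Song's theorem on Yang-Mills-Higgs fields near a node of a degenerating Riemann surface. The theorem computes the energy of the neck and identifies the neck with a twisted geodesic, possibly with potential. We lift the section to the universal cover of the cylinder and apply the classical $\ep$-regularity estimate for maps on large disks. This replaces the Poincar\'e inequality for connections and the differential inequalities for the angular energy, and it treats degenerating and non-degenerating connections together.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definition and motivation}

Let $G$ be a compact connected Lie group, with an invariant inner product on its Lie algebra $\g$. Let $M$ be a compact symplectic manifold with a Hamiltonian $G$-action, an invariant metric and a moment map $\Phi:M\to\g$. Fix a central element $c\in\g$ and put $H=\frac12|\Phi-c|^2$. A \emph{Yang-Mills-Higgs (YMH) field} on a surface is a critical point of
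\[ \int |F_A|^2+|D_Au|^2+2H(u), \]
where $A$ is a connection on a principal $G$-bundle and $u$ is a section of the associated bundle with fiber $M$.

Song \cite{S} described the limits of YMH fields on surfaces which degenerate to a nodal surface. His work extends that of Mundet i Riera and Tian \cite{MT} on twisted holomorphic maps, and that of Chen and Tian \cite{CT}, Zhu \cite{Z} and Chen, Li and Wang \cite{CLW} on harmonic maps. Away from the nodes the problem reduces to the earlier theory for a fixed metric. The main theorem, \cite[Theorem 1.5]{S}, concerns the long cylinders which form at the nodes. The purpose of this paper is to give a simpler proof of it.

\subsection{Main Results}

Let $\Cy_n=[-T_n,T_n]\times S^1$ carry the metric $dt^2+d\th^2$, where $T_n\to\infty$, and put $\de_n=e^{-T_n}$. Bundles over $\Cy_n$ are trivial, so sections are maps into $M$. We consider smooth pairs $(A_n,u_n)$, with covariant derivative $D_n$ and curvature $F_n$, such that
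\begin{gather}
\norm{D_nu_n}_{L^2(\Cy_n)}\le C,\qquad \norm{F_n}_{L^2(\Cy_n)}\le C\de_n, \label{e:bound}\\
D_n^*D_nu_n=-\ld_n\nabla H(u_n),\qquad D_n^*F_n=-\ld_nu_n^*D_nu_n. \label{e:el}
\end{gather}
Here $u^*:T_uM\to\g$ is the adjoint of the infinitesimal action. The conformal factors $\ld_n(t)$ of the collar metrics satisfy $|\ld_n|\le C\de_n$. It is understood that they are bounded in $C^k_{loc}$ for every $k$; this is used only for the smooth convergence of $A_n$.

Write $Z_R(t)=([t-R,t+R]\times S^1)\cap\Cy_n$. There is \emph{no energy concentration} if
\begin{equation}\label{e:nc}
\lim_{n\to\infty}\sup_t\norm{D_nu_n}_{L^2(Z_1(t))}=0.
\end{equation}
As in \cite[Section 6]{S}, images are taken after a unit cylinder is removed from each end. Thus we put $\Cy_n'=[-T_n+1,T_n-1]\times S^1$, and the \emph{neck} is the Hausdorff limit of $u_n(\Cy_n')$ along a subsequence.

A gauge is \emph{balanced temporal} if $A_n=a_nd\th$ and $a_n(0,\cdot)$ is a constant $\al_n\in\g$. Suppose that $\al_n\to\al$. Put $A_\infty=\al\,d\th$, and let $M^\al$ be the fixed point set of $e^{2\pi\al}$. The sequence $A_n$ is \emph{non-degenerating} if, for large $n$, every loop in $M$ annihilated by $\p_\th+\al$ is annihilated by $\p_\th+\al_n$. Otherwise it is \emph{degenerating}. Set
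\[ \E_n=\int_{\Cy_n}|D_nu_n|^2,\qquad e_n=\int_{\{0\}\times S^1}\big(|\p_tu_n|^2-|(\p_\th+\al_n)u_n|^2\big)d\th. \]
Passing to a subsequence, we define the possibly infinite limits
\[ \mu=\lim T_ne_n,\qquad \nu=\lim T_n\sqrt{|e_n|},\qquad \ka=\lim T_n|\al_n-\al|. \]

We embed $M$ equivariantly in $\Real^K$ (Section~\ref{s:embed}), so that $\g$ acts by skew-symmetric matrices, and write $\top$ for the projection to $TM$. For $b\in\g$, a \emph{geodesic with potential} $Q=-b^2$ is a curve in $M$ satisfying
\begin{equation}\label{e:pot}
(\ga''+b^2\ga)^\top=0.
\end{equation}
This is the Euler-Lagrange equation of $\int|\ga'|^2+(\ga,Q\ga)$. The \emph{closed orbit} of a curve $\ga$ in $M^\al$ is the map $(s,\th)\mapsto e^{-\th\al}\ga(s)$, or its image. A \emph{twisted geodesic} is the closed orbit of a geodesic $\ga$, and its length is that of $\ga$.

\begin{thm}[Song]\label{t:main}
Suppose $(A_n,u_n)$ satisfies \eqref{e:bound} and \eqref{e:el}. Along a subsequence there are balanced temporal gauges with $\al_n\to\al$, and they can be chosen so that $[\al_n,\al]=0$.

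In any balanced temporal gauges with $\al_n\to\al$, we have $\sup_{\Cy_n}|A_n-A_\infty|\to0$. If there is no energy concentration, then $A_n\to A_\infty$ in $C^\infty_{loc}$, the neck lies in $M^\al$, and the following hold along a subsequence.
\begin{enumerate}
\item Suppose $A_n$ is non-degenerating.
\begin{enumerate}
\item $\lim\E_n=2\mu$.
\item If $\nu<\infty$, the neck is a twisted geodesic of length $2\nu/\sqrt{2\pi}$. If $\nu=\infty$, it contains a twisted geodesic of infinite length.
\end{enumerate}
\item Suppose the gauges are chosen with $[\al_n,\al]=0$, and allow $A_n$ to be degenerating.
\begin{enumerate}
\item $\lim\E_n=2\lim\int_{\Cy_n}|(A_n-A_\infty)u_n|^2+2\mu$.
\item If $\nu+\ka<\infty$, the neck is the closed orbit of a geodesic with potential $\ga:[-1,1]\to M^\al$, where $b=\lim T_n(\al_n-\al)$. If $\nu+\ka=\infty$, it is a union of closed orbits of geodesics with potential, each defined on a line or a half-line, and at least one on a line.
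\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}\label{r:statement}
Three points are explicit here which are not in the wording of \cite[Theorem 1.5]{S}. The gauge in part 2 is specified, which is no restriction on the fields. Part 2(b) separates the finite and infinite cases, as does the detailed version in \cite[Section 6.4.2]{S}. Smooth convergence of $A_n$ is asserted under \eqref{e:nc}, which is also assumed in its proof in \cite[Section 6.3]{S}. The examples in Section~\ref{s:examples} show that the statement is false if any of the three is omitted.
\end{rem}

\subsection{Perspectives}

The proof in \cite{S} adapts the method of Parker \cite{P} and Lin and Wang \cite{LW}. It uses Coulomb gauges and an $\ep$-regularity theorem for the coupled system. It then proves a Poincar\'e inequality for $\p_\th+\al_n$, and derives differential inequalities for the angular energy and for a higher order analogue. The Poincar\'e constant can blow up when $A_n$ degenerates, so that case needs a second argument. Chen and Song \cite{CS} later refined this method to obtain sharp decay at a puncture. For maps without a connection there is also the three-circle method of Qing and Tian \cite{QT}, recently developed by Li and Qi \cite{LQ}, and an approach through conservation laws \cite{DRS}. Rupflin \cite{R} found the sharp condition on the tension field under which necks are geodesics.

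Our proof works with the map $v_n=e^{\th\al_n}u_n$ on the strip $[-T_n,T_n]\times\Real$. This is an almost harmonic map in the ordinary sense, and we make two observations about it.

\emph{Large disks.} A disk of large fixed radius $R$ in the strip still has small energy. When it is rescaled to unit size, one period in $\th$ has length $2\pi/R$. The H\"older bound given by $\ep$-regularity therefore shows that $dv_n$ is nearly constant over a period. Together with a matrix inequality, this gives both the energy identity and a gradient bound.

\emph{Rescaling both variables.} If we shrink the strip by the same factor in $t$ and $\th$, the equation remains uniformly elliptic, so the gradient bound is enough to pass to the limit. The limit is a harmonic map of the form $e^{\si b}\ga(s)$. For such a map, the harmonic map equation is exactly \eqref{e:pot}.

Thus we need no Coulomb gauge, no Poincar\'e inequality for a connection, no differential inequality and no decay of higher derivatives. We also need no rate for $\al_n\to\al$, whereas the proof of the degenerate energy identity in \cite[Section 6.3]{S} uses the bound $|\al_n-\al|\le C\de_n$. Apart from textbook facts, the only result we quote is the equivariant embedding theorem.

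Several ingredients are borrowed. The balanced temporal gauge and the comparison with the flat connection $\al_nd\th$ come from \cite{MT,S}, and Lemma~\ref{l:hopf} is the Hopf differential computation of \cite{Z,CLW,S}. Viewing twisted harmonic maps as equivariant maps on the universal cover is classical \cite{D}. Passing to a cover to undo a collapse is standard in Riemannian geometry \cite{F}, and Sinaei \cite{Si} applied it to harmonic maps with bounded gradient.

Section~\ref{s:prelim} contains the $\ep$-regularity estimate. Section~\ref{s:conn} treats the connection and Section~\ref{s:sec} the lifted map. In Section~\ref{s:near} we finish the proof of Theorem~\ref{t:main} and give the examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Equivariant embedding}\label{s:embed}

By a theorem of Moore and Schlafly \cite{MS}, a compact Riemannian manifold with an isometric action of a compact Lie group $G$ embeds isometrically and equivariantly in some orthogonal representation $\Real^K$ of $G$. We fix such an embedding of $M$, with second fundamental form $\Gamma$. The tension field of a map $v$ from a plane domain to $M$ is $\tau(v)=(\Delta v)^\top$, so that
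\begin{equation}\label{e:lap}
\Delta v=\Gamma(v)(dv,dv)+\tau(v).
\end{equation}
We use the Sobolev inequalities and the interior $L^p$ and Schauder estimates for $\Delta$ freely \cite{GT}. Constants $C$ do not depend on $n$, and $n$ is always taken large.

\subsection{\texorpdfstring{$\ep$}{Epsilon}-regularity}

The next lemma is due to Sacks and Uhlenbeck \cite{SU} and Ding and Tian \cite{DT}. We include the usual proof. Let $\D_r$ be the closed disk of radius $r$.

\begin{lem}\label{l:reg}
There are $\ep_0,C>0$, depending only on $M$, with the following property. Let $p\in\{2,4\}$, and let $v:\D_1\to M$ be smooth with
\[ X:=\norm{dv}_{L^2(\D_1)}+\norm{\tau(v)}_{L^p(\D_1)}\le\ep_0. \]
Then $\norm{dv}_{L^4(\D_{1/2})}\le CX$. If $p=4$, then also $\norm{dv}_{C^{0,1/2}(\D_{1/2})}\le CX$.
\end{lem}

\begin{proof}
Let $\chi$ be a cut-off function in $\D_1$ equal to $1$ on $\D_{3/4}$, let $\bar v$ be the mean of $v$, and put $Y=\norm{\chi\nabla^2v}_{L^2}$. Apply the identity $\norm{\nabla^2\varphi}_{L^2}=\norm{\Delta\varphi}_{L^2}$ to $\varphi=\chi(v-\bar v)$. By \eqref{e:lap} and the embedding $W^{1,1}_0\subset L^2$,
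\[ Y\le C\norm{\chi|dv|^2}_{L^2}+CX\le C\norm{d(\chi|dv|^2)}_{L^1}+CX\le CX(Y+X)+CX. \]
For small $\ep_0$ this gives $Y\le CX$, hence $\norm{dv}_{L^8(\D_{3/4})}\le CX$. If $p=4$, it follows that $\norm{\Delta v}_{L^4(\D_{3/4})}\le CX$. The interior $L^4$ estimate and the embedding $W^{1,4}\subset C^{0,1/2}$ finish the proof.
\end{proof}

\section{Estimate of connection on cylinder}\label{s:conn}

\subsection{Balanced temporal gauge}

Fix a maximal torus of $G$, with Lie algebra $\mathfrak t$. Every element of $G$ is conjugate into this torus. So the middle circle of $\Cy_n$ has a horizontal lift $\psi$ with $\psi(\th+2\pi)=\psi(\th)e^{-2\pi\al_n}$, where $\al_n$ lies in a fixed compact subset of $\mathfrak t$. Extend the periodic frame $\psi(\th)e^{\th\al_n}$ by parallel transport in $t$. This is a balanced temporal gauge with $a_n(0,\cdot)=\al_n$. Along a subsequence $\al_n\to\al\in\mathfrak t$, and $[\al_n,\al]=0$.

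From now on we work in any balanced temporal gauges with $\al_n\to\al$. Then $F_n=f_n\,dt\wedge d\th$ with $f_n=\p_ta_n$. Dropping the index $n$ and writing $D_\th=\p_\th+a$, we can express \eqref{e:el} as
\begin{equation}\label{e:system}
(\p_t^2u+D_\th^2u)^\top=\ld\nabla H(u),\qquad
\p_\th f+[a,f]=-\ld u^*\p_tu,\qquad
\p_tf=\ld u^*D_\th u.
\end{equation}

\begin{lem}\label{l:conn}
For $|t|\le S\le T_n$,
\[ |a_n(t,\th)-\al_n|\le C\de_n\sqrt{T_n},\qquad
|\p_\th a_n(t,\th)|\le C\de_n\sqrt{T_n}+C\de_n\int_{-S}^S|D_nu_n|(s,\th)\,ds. \]
In particular $\sup_{\Cy_n}|A_n-A_\infty|\to0$.
\end{lem}

\begin{proof}
Since $[a,f]\perp f$, the second equation in \eqref{e:system} gives $\big|\p_\th|f|\big|\le C\de|Du|$. Hence
\[ \max_\th|f(t,\th)|\le C\norm{f(t,\cdot)}_{L^2(S^1)}+C\de\norm{Du(t,\cdot)}_{L^2(S^1)}. \]
By \eqref{e:bound}, $\int_{-T}^T\max_\th|f|\,dt\le C\de\sqrt T$. As $a=\al_n+\int_0^tf$, the first estimate follows, and $a$ is bounded. For the second, integrate $\p_t\p_\th a=-[a,f]-\ld u^*\p_tu$ from $t=0$, where $\p_\th a=0$.
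\end{proof}

\subsection{Lifting to the universal cover}

For the rest of the proof we assume \eqref{e:nc}. Put $h_n=e^{2\pi\al_n}$ and $h=e^{2\pi\al}$, and define
\[ v_n:[-T_n,T_n]\times\Real\to M,\qquad v_n(t,\th)=e^{\th\al_n}u_n(t,\th). \]
Then
\begin{equation}\label{e:equiv}
v_n(t,\th+2\pi)=h_nv_n(t,\th).
\end{equation}
In particular $|dv_n|$ and $|\tau(v_n)|$ are functions on $\Cy_n$. Since $\p_\th v_n=e^{\th\al_n}(\p_\th+\al_n)u_n$, Lemma~\ref{l:conn} gives $\big||dv_n|-|D_nu_n|\big|\le C\de_n\sqrt{T_n}$. Therefore
\begin{equation}\label{e:small}
\norm{dv_n}_{L^2(\Cy_n)}^2=\E_n+o(1),\qquad
\sup_t\norm{dv_n}_{L^2(Z_R(t))}\to0\quad\text{for each fixed }R.
\end{equation}

\begin{lem}\label{l:tension}
We have
\[ \norm{\tau(v_n)}_{L^2(\Cy_n)}+\norm{\tau(v_n)}_{L^4(\Cy_n')}\le C\de_nT_n^2,\qquad
\ep_n:=\sup_{\Cy_n'}|dv_n|\to0. \]
Moreover $A_n\to A_\infty$ in $C^\infty_{loc}$.
\end{lem}

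\begin{proof}
Put $q=a-\al_n$. Then $\tau(v)=e^{\th\al_n}(\p_t^2u+(D_\th-q)^2u)^\top$, and
\[ (D_\th-q)^2u=D_\th^2u-2qD_\th u-(\p_\th a+[a,q])u+q^2u. \]
By \eqref{e:system}, $|\tau(v)|\le C(\de+|q|+|q||Du|+|\p_\th a|)$. Lemma~\ref{l:conn} and H\"older's inequality give, for $p\in\{2,4\}$ and $S\le T$,
\begin{equation}\label{e:tp}
\norm{\tau(v)}_{L^p(Z_S(0))}\le C\de T\big(1+\norm{Du}_{L^p(Z_S(0))}\big).
\end{equation}
With $p=2$ and $S=T$ this is the $L^2$ bound. Now let $S=T-\frac12$. By \eqref{e:small}, Lemma~\ref{l:reg} applies with $p=2$ on all disks of radius $\frac12$ in the strip. Summing over $O(T)$ disks gives $\norm{Du}_{L^4(Z_S(0))}\le CT^{1/4}$, so \eqref{e:tp} yields the $L^4$ bound on $Z_S(0)$. Lemma~\ref{l:reg} with $p=4$ then shows that $\ep_n\to0$ and that $u_n$ is bounded in $C^{1,1/2}_{loc}$.

It remains to bootstrap. On $\Cy_n'$, \eqref{e:system} bounds $d|f|$, so $f$ is bounded by \eqref{e:bound}, and then so is $df$. Thus, for $k=1$, the maps $u_n$ are bounded in $C^{k,1/2}_{loc}$, while $f_n$ and $a_n=\al_n+\int_0^tf_n$ are bounded in $C^{k-1,1/2}_{loc}$. If this holds for some $k$, the last two equations in \eqref{e:system} bound $f_n$, and hence $a_n$, in $C^{k,1/2}_{loc}$. The first equation, \eqref{e:lap} and the Schauder estimate then bound $u_n$ in $C^{k+1,1/2}_{loc}$. So all derivatives of $a_n$ are locally bounded, and the uniform convergence of $a_n$ improves to $C^\infty_{loc}$ convergence.
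\end{proof}

By \eqref{e:equiv}, for $|t|\le T_n-1$ we have
\begin{equation}\label{e:fixed}
|(h_n-1)u_n|=|(h_n-1)v_n|\le2\pi\ep_n\to0.
\end{equation}
Hence the neck lies in $M^\al$, which in particular is not empty. Only the numbered assertions of Theorem~\ref{t:main} remain to be proved.

\section{Estimate of section on cylinder}\label{s:sec}

We prove both parts of the theorem at once, by setting
\[ b_n=0\ \text{ in part 1},\qquad b_n=\al_n-\al\ \text{ in part 2}. \]
In either case $b_n\to0$, and $b_n$ commutes with $\al_n$ and $\al$.

\subsection{\texorpdfstring{$\ep$}{Epsilon}-regularity on large disks}

The key estimate concerns the oscillation of $dv_n$ over one period,
\[ \om_n(t)=\sup_{|\th-\th'|\le2\pi}|dv_n(t,\th)-dv_n(t,\th')|. \]
By \eqref{e:equiv}, the supremum may be restricted to $\th\in[0,2\pi]$.

\begin{lem}\label{l:osc}
Fix $R\ge4\pi$. For $n$ large, depending on $R$, and $|t|\le T_n-1-R$,
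\[ \om_n(t)\le\frac CR\norm{dv_n}_{L^2(Z_R(t))}+\frac1{T_n}, \]
where $C$ does not depend on $R$.
\end{lem}

\begin{proof}
Let $\tilde v(x)=v_n((t,\th)+Rx)$ for $x\in\D_1$. A disk of radius $R$ covers each point of the cylinder at most $R$ times. Hence
\[ X:=\norm{d\tilde v}_{L^2(\D_1)}+\norm{\tau(\tilde v)}_{L^4(\D_1)}
\le\sqrt R\,\norm{dv_n}_{L^2(Z_R(t))}+R^2\norm{\tau(v_n)}_{L^4(\Cy_n')}. \]
This tends to $0$ uniformly in $(t,\th)$, by \eqref{e:small} and Lemma~\ref{l:tension}. For $|\th'-\th|\le2\pi$, Lemma~\ref{l:reg} now gives
\[ R\,|dv_n(t,\th')-dv_n(t,\th)|=\Big|d\tilde v\Big(0,\frac{\th'-\th}R\Big)-d\tilde v(0,0)\Big|\le\frac{CX}{\sqrt R}. \]
Divide by $R$, and note that $C\sqrt R\,\de_nT_n^2\le1/T_n$ for large $n$.
\end{proof}

\subsection{Estimate of angular derivative}

\begin{lem}\label{l:ang}
We have $|\p_\th v_n-b_nv_n|(t,\th)\le C\om_n(t)$.
\end{lem}

\begin{proof}
Fix $t$ and write $v(\th)=v_n(t,\th)$. By \eqref{e:equiv},
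\[ (h_n-1)v(\th)=\int_\th^{\th+2\pi}v'(\si)\,d\si,\qquad
(h_n-1)^2v(\th)=\int_\th^{\th+2\pi}\big(v'(\si+2\pi)-v'(\si)\big)d\si. \]
So $|(h_n-1)v-2\pi v'|$ and $|(h_n-1)^2v|$ are at most $2\pi\om_n(t)$. It therefore suffices to show that
\begin{equation}\label{e:alg}
|(h_n-1-2\pi b_n)y|\le C|(h_n-1)^2y|\qquad\text{for all }y\in M.
\end{equation}

In part 2, the commuting skew-symmetric matrices $\al$ and $b_n$ have a common orthonormal eigenbasis in $\mathbb C^K$. On a basis vector, let $\zeta$ be the eigenvalue of $h$ and $z$ that of $2\pi b_n$, so that $|z|\le C|b_n|\to0$. We need
\[ |\zeta e^z-1-z|\le C|\zeta e^z-1|^2. \]
If $\zeta=1$, this follows from Taylor's formula. For the finitely many other eigenvalues of $h$, the right side stays away from zero and the left side is bounded.

In part 1, let $x\in M^\al$. The loop $e^{-\th\al}x$ is annihilated by $\p_\th+\al$, hence by $\p_\th+\al_n$, and so $h_nx=x$. We also have
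\begin{equation}\label{e:clean}
\dist(y,M^\al)\le C|(h-1)y|\qquad\text{for all }y\in M.
\end{equation}
Indeed, the fixed point set of the isometry $h$ is a compact submanifold with tangent spaces $T_xM\cap\ker(h-1)$. A point near it is $y=\exp_x\eta$ with $\eta$ small and normal to $M^\al$, and then $|(h-1)y|=|(h-1)\eta|+O(|\eta|^2)\ge|\eta|/C$. Away from $M^\al$, \eqref{e:clean} holds by compactness.

Now let $x\in M^\al$ be nearest to $y$ and put $\xi=y-x$. Since $h$ is orthogonal, $h-1$ is injective on its range. So \eqref{e:clean} gives
\[ |\xi|\le C|(h-1)\xi|\le C|(h-1)^2\xi|\le C|(h_n-1)^2\xi|+o(1)|\xi|. \]
As $h_nx=x$, we conclude that $|(h_n-1)y|\le2|\xi|\le C|(h_n-1)^2y|$, which is \eqref{e:alg}.
\end{proof}

\subsection{Estimate of radial derivative}

Put $e_n(t)=\int_0^{2\pi}(|\p_tv_n|^2-|\p_\th v_n|^2)(t,\th)\,d\th$, so that $e_n(0)=e_n$.

\begin{lem}\label{l:hopf}
We have $\sup_{|t|\le T_n}|e_n(t)-e_n|=o(T_n^{-2})$.
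\end{lem}

\begin{proof}
The function $(\p_tv_n,\p_\th v_n)$ is periodic in $\th$, so integration by parts gives
\[ e_n'(t)=2\int_0^{2\pi}(\p_tv_n,\Delta v_n)\,d\th=2\int_0^{2\pi}(\p_tv_n,\tau(v_n))\,d\th. \]
Hence $|e_n(t)-e_n|\le2\norm{dv_n}_{L^2(\Cy_n)}\norm{\tau(v_n)}_{L^2(\Cy_n)}\le C\de_nT_n^2$.
\end{proof}

The size of $dv_n$ along the neck is governed by
\[ r_n=\sqrt{|e_n|}+|b_n|+1/T_n. \]
Note that $r_n\to0$, because $|e_n|\le2\pi\ep_n^2$.

\begin{lem}\label{l:grad}
There is a constant $R$ such that, for $|t|\le T_n-1$,
\[ m(t):=\max_\th|dv_n(t,\th)|\le Cr_n+2\ep_n2^{-(T_n-1-|t|)/R}. \]
\end{lem}

\begin{proof}
By Lemmas~\ref{l:ang} and~\ref{l:hopf},
\[ \int_0^{2\pi}|dv_n|^2d\th=e_n(t)+2\int_0^{2\pi}|\p_\th v_n|^2d\th\le C\big(r_n^2+\om_n(t)^2\big). \]
Since $m(t)\le\min_\th|dv_n|+\om_n(t)$, we get $m(t)\le C(r_n+\om_n(t))$. By Lemma~\ref{l:osc},
\[ m(t)\le Cr_n+\frac C{\sqrt R}\max_{|s-t|\le R}m(s)\qquad\text{for }|t|\le T_n-1-R. \]
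Fix $R\ge4\pi$ with $C/\sqrt R\le\frac12$. Iterating $k$ times gives $m(t)\le2Cr_n+2^{-k}\ep_n$ for $|t|\le T_n-1-kR$, and the lemma follows.
\end{proof}

\section{Convergence near nodes}\label{s:near}

\subsection{Energy identity}

\begin{proof}[Proof of Theorem~\ref{t:main}, parts 1(a) and 2(a)]
We claim that
\begin{equation}\label{e:L2}
\norm{\p_\th v_n-b_nv_n}_{L^2(\Cy_n)}\to0.
\end{equation}
Fix $R\ge4\pi$ and let $S=T_n-1-R$. The two ends $|t|\ge S$ contribute $o(1)$, by \eqref{e:small} and $b_n\to0$. On the rest, Lemmas~\ref{l:ang} and~\ref{l:osc} and Fubini's theorem give
\[ \int_{Z_S(0)}|\p_\th v_n-b_nv_n|^2
\le\frac C{R^2}\int_{-S}^S\norm{dv_n}^2_{L^2(Z_R(t))}dt+\frac C{T_n}
\le\frac CR+\frac C{T_n}. \]
Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{e:L2}.

Since $\p_\th v_n$ is bounded in $L^2$, it follows from \eqref{e:small}, Lemma~\ref{l:hopf} and \eqref{e:L2} that
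\[ \E_n=\int_{-T_n}^{T_n}e_n(t)\,dt+2\int_{\Cy_n}|\p_\th v_n|^2+o(1)
=2T_ne_n+2\int_{\Cy_n}|b_nv_n|^2+o(1). \]
All terms are bounded, so they converge along a subsequence. In part 1 we have $b_n=0$, which gives 1(a). In part 2 we have $|b_nv_n|=|b_nu_n|$, and $\norm{(a_n-\al)u_n-b_nu_n}_{L^2(\Cy_n)}\le C\de_nT_n$ by Lemma~\ref{l:conn}. This gives 2(a).
\end{proof}

\subsection{Geometry of the neck}

Choose centers $|t_n|\le T_n-1$ and scales $L_n\to\infty$ with $L_nr_n\le C$. In particular $L_n\le CT_n$. Put
\[ I_n=\{s:|t_n+L_ns|\le T_n-1\},\qquad w_n(s,\th)=u_n(t_n+L_ns,\th). \]
Along a subsequence, $L_nb_n\to b\in\g$, $L_n^2e_n\to E\in\Real$, and the endpoints of $I_n$ converge to those of a nonempty open interval $I$, possibly unbounded.

\begin{lem}\label{l:neck}
There is a solution $\ga:\Real\to M^\al$ of \eqref{e:pot} with
\begin{equation}\label{e:speed}
|\ga'|^2-|b\ga|^2=\frac E{2\pi}
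\end{equation}
such that, along a subsequence, $w_n\to e^{-\th\al}\ga(s)$ in $C^1_{loc}(I\times S^1)$. The convergence is uniform on $(I_n\cap[-S,S])\times S^1$ for every $S$.
\end{lem}

\begin{proof}
Define $V_n(s,\si)=v_n(t_n+L_ns,L_n\si)$, and let $\Omega\subset I\times\Real$ be compact. On $\Omega$ we have $T_n-1-|t_n+L_ns|\ge\eta L_n$ for some $\eta>0$. By Lemmas~\ref{l:grad} and~\ref{l:tension},
\[ \sup_\Omega|dV_n|\le C+2\ep_nL_n2^{-\eta L_n/R}\le C,\qquad
\norm{\tau(V_n)}_{L^4(\Omega)}\le C_\Omega L_n^2\de_nT_n^2\to0. \]
By \eqref{e:lap}, $V_n$ is bounded in $W^{2,4}_{loc}$. So a subsequence converges in $C^1_{loc}$ to a harmonic map $V:I\times\Real\to M$, which is smooth by the Schauder estimates. By \eqref{e:fixed}, it takes values in $M^\al$.

The quantity $L_n\om_n(t_n+L_ns)$ is at most the oscillation of $dV_n(s,\cdot)$ on $|\si|\le4\pi/L_n$. It tends to $0$ by the $C^1_{loc}$ convergence. Lemma~\ref{l:ang} therefore gives $\p_\si V=bV$, that is,
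\[ V(s,\si)=e^{\si b}\ga(s),\qquad \ga=V(\cdot,0). \]
The equation $\tau(V)=0$ is now \eqref{e:pot}. By Lemma~\ref{l:hopf}, we obtain \eqref{e:speed} on letting $n\to\infty$ in
\[ L_n^2e_n(t_n+L_ns)=\int_0^{2\pi}\big(|\p_sV_n|^2-|\p_\si V_n|^2\big)(s,\th/L_n)\,d\th. \]
The left side of \eqref{e:speed} is a first integral of \eqref{e:pot} and $M$ is compact, so $\ga$ extends to a solution on $\Real$. Since $h$ commutes with $b$, the curve $h\ga$ is also a solution. It agrees with $\ga$ on $I$, and hence everywhere.

Convergence in $C^1_{loc}$ follows from $w_n(s,\th)=e^{-\th\al_n}V_n(s,\th/L_n)$. Finally, integrating Lemma~\ref{l:grad} gives
\[ |w_n(s,\th)-w_n(s',\th)|\le C|s-s'|+C\ep_n\qquad\text{for all }s,s'\in I_n. \]
This extends the uniform convergence up to the endpoints of $I_n\cap[-S,S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, parts 1(b) and 2(b)]
The sequence $T_nr_n$ tends to $\nu+1$ in part 1, and to $\nu+\ka+1$ in part 2.

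Suppose this limit is finite. Take $t_n=0$ and $L_n=T_n$ in Lemma~\ref{l:neck}. Then $I=(-1,1)$, and the neck is the closed orbit of $\ga|_{[-1,1]}$, with $b=\lim T_nb_n$. In part 1 we have $b=0$, so $\ga$ is a geodesic. By \eqref{e:speed} its speed is $\nu/\sqrt{2\pi}$, so its length is $2\nu/\sqrt{2\pi}$.

Suppose the limit is infinite. Fix a subsequence along which $u_n(\Cy_n')$ converges, and take $L_n=1/r_n$, so that $T_n/L_n\to\infty$. Every point of the neck is a limit of points $u_n(t_n,\th_n)$. With these centers, $I$ is a line or a half-line and $0\in\bar I$. By Lemma~\ref{l:neck}, the closed orbit of $\ga|_{\bar I}$ lies in the neck and passes through the given point. For $t_n=0$ we have $I=\Real$. In part 1, $b=0$ and $|E|=1$, so $\ga$ is a geodesic of speed $1/\sqrt{2\pi}$ and has infinite length.
\end{proof}

\subsection{Examples}\label{s:examples}

The proof of Theorem~\ref{t:main} is complete. The following examples justify Remark~\ref{r:statement}. In all of them we take $\ld_n=\de_n^2$, which obeys the bound $|\ld_n|\le C\de_ne^{|t|-T_n}$ of \cite{S}.

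\begin{exa}
\emph{Part 2(a) fails in an arbitrary balanced temporal gauge.} Let $SO(3)$ act on $S^2$, so that $H$ is constant. Choose $y_n\to y$ in $S^2$ with $|y\times y_n|^2=1/T_n$. Let $u_n\equiv y_n$ and $A_n=\al_nd\th$, where $\al_nx=y_n\times x$. Then $D_nu_n=0$ and $F_n=0$, so $\E_n=e_n=0$. The sequence is degenerating, and $\int_{\Cy_n}|(A_n-A_\infty)u_n|^2=4\pi$.
\end{exa}

\begin{exa}
\emph{If $\nu+\ka=\infty$, the neck need not be the orbit of one curve.} Let $S^1$ rotate the first factor of $S^2\times\mathbb T^2$. Let $y$ be a pole and $\ell$ a dense geodesic in the flat torus. The fields $A_n=T_n^{-1}d\th$ and $u_n=(y,\ell(t/\sqrt{T_n}))$ satisfy \eqref{e:bound}--\eqref{e:nc}, and $A_n$ is degenerating with $\al=0$. The neck is all of $\{y\}\times\mathbb T^2$.
\end{exa}

\begin{exa}
\emph{Smooth convergence of $A_n$ can fail when energy concentrates.} Let $S^1$ rotate the unit sphere $\mathbb C\cup\{\infty\}$, with $\Phi(u)=(|u|^2-1)/(|u|^2+1)$ and $c=0$. Put $z=t+i\th$ and $g=\eta/(e^z-1)$, where $\eta>0$. Solve $\Delta\varphi=\ld_n\Phi(e^\varphi g)$ on $\Cy_n$ with zero boundary values. The right side is smooth, bounded by $\ld_n$ and nondecreasing in $\varphi$. So a smooth solution exists by convex minimization, and $|\varphi|+|d\varphi|\le C\ld_nT_n^2$.

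The pair $u=e^\varphi g$, $A=\p_t\varphi\,d\th-\p_\th\varphi\,dt$ satisfies the vortex equations $D_\th u=iD_tu$ and $*F=\ld_n\Phi(u)$. Differentiating them gives \eqref{e:el}. Since $g$ is injective and holomorphic, its energy is at most $8\pi$, and \eqref{e:bound} holds uniformly in $\eta$.

Now $*F=\ld_n$ at $z=0$, while $*F\to-\ld_n$ at every other point as $\eta\to0$ with $n$ fixed. For small enough $\eta=\eta_n$ we thus have $\sup_{|z|\le1}|d{*F_n}|\ge1$. This quantity is gauge invariant, so in no gauge does a subsequence of $A_n$ converge in $C^2_{loc}$ to a flat connection.
\end{exa}

\begin{thebibliography}{99}

\bibitem{CS} B. Chen and C. Song, \emph{Isolated singularities of Yang-Mills-Higgs fields on surfaces}, arXiv:1907.07092.

\bibitem{CT} J. Chen and G. Tian, \emph{Compactification of moduli space of harmonic mappings}, Comment. Math. Helv. 74 (1999), 201--237.

\bibitem{CLW} L. Chen, Y. Li and Y. Wang, \emph{The refined analysis on the convergence behavior of harmonic map sequence from cylinders}, J. Geom. Anal. 22 (2012), 942--963.

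\bibitem{DRS} F. Da Lio, T. Rivi\`ere and D. Schlagenhauf, \emph{Improved Morse index stability for sequences of harmonic maps from degenerating Riemann surfaces}, arXiv:2604.17495.

\bibitem{DT} W. Ding and G. Tian, \emph{Energy identity for a class of approximate harmonic maps from surfaces}, Comm. Anal. Geom. 3 (1995), 543--554.

\bibitem{D} S. K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. 55 (1987), 127--131.

\bibitem{F} K. Fukaya, \emph{A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters}, J. Differential Geom. 28 (1988), 1--21.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{LQ} Y. Li and W. Qi, \emph{Three-circle inequalities for almost harmonic functions on cylinders}, arXiv:2610.23648.

\bibitem{LW} F. Lin and C. Wang, \emph{Energy identity of harmonic map flows from surfaces at finite singular time}, Calc. Var. Partial Differential Equations 6 (1998), 369--380.

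\bibitem{MS} J. D. Moore and R. Schlafly, \emph{On equivariant isometric embeddings}, Math. Z. 173 (1980), 119--133.

\bibitem{MT} I. Mundet i Riera and G. Tian, \emph{A compactification of the moduli space of twisted holomorphic maps}, Adv. Math. 222 (2009), 1117--1196.

\bibitem{P} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996), 595--633.

\bibitem{QT} J. Qing and G. Tian, \emph{Bubbling of the heat flows for harmonic maps from surfaces}, Comm. Pure Appl. Math. 50 (1997), 295--310.

\bibitem{R} M. Rupflin, \emph{Convergence of almost harmonic maps to geodesic bubble trees}, arXiv:2210.13367.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{Si} Z. Sinaei, \emph{Convergence of harmonic maps}, arXiv:1209.5893.

\bibitem{S} C. Song, \emph{Convergence of Yang-Mills-Higgs fields}, arXiv:1403.0780; Math. Ann. 366 (2016). Numbering and comments refer to the arXiv text.

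\bibitem{Z} M. Zhu, \emph{Harmonic maps from degenerating Riemann surfaces}, Math. Z. 264 (2010), 63--85.

\end{thebibliography}

\end{document}
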